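\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Tei}{\mathcal{T}}
\newcommand{\Ret}{\mathcal{R}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\HP}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The Carath\'eodory metric in genus two]{The Carath\'eodory metric in genus two:
a proof by moving a marked point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin and Su determined the Teichm\"uller disks in $\Tei_{0,6}\cong\Tei_{2,0}$ on which the
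Teichm\"uller and Carath\'eodory metrics agree. We give a short proof of their theorem that uses
no structure theory of orbit closures and no asymptotics of periods. It rests on one observation:
a holomorphic retraction onto a Teichm\"uller disk keeps its value when a regular marked point
is moved.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Tei_{g,n}$ for the Teichm\"uller space of a surface $S_{g,n}$ of genus $g$ with $n$ marked
points, and give the upper half-plane $\HP$ its Poincar\'e metric $d_\HP$ of curvature $-4$.
Holomorphic maps from $\HP$ into $\Tei_{g,n}$ define the Kobayashi metric, which Royden \cite{Royden}
identified with the Teichm\"uller metric $d_\Tei$. Holomorphic maps in the other direction define
the \emph{Carath\'eodory metric}
\[
d_{\mathcal C}(X,Y)=\sup\{d_\HP(F(X),F(Y)) : F\colon\Tei_{g,n}\to\HP\ \text{holomorphic}\},
\]
which is at most $d_\Tei(X,Y)$.

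Each nonzero quadratic differential $\phi$ generates a Teichm\"uller disk
$\tau^\phi\colon\HP\to\Tei_{g,n}$. A \emph{retraction} of $\tau^\phi$ is a holomorphic map
$F\colon\Tei_{g,n}\to\HP$ with $F\circ\tau^\phi=\mathrm{id}$, and the disk is a
\emph{holomorphic retract} if it has one. By Montel's theorem and the Schwarz--Pick lemma, the two
metrics agree on a disk precisely when it is a holomorphic retract \cite[Lemma 1.3]{GM}.
We use the terminology of \cite{LS}.

\begin{Definition}
A quadratic differential is \emph{Abelian} if each of its unmarked zeros has even order.
\end{Definition}

\begin{Theorem}[Kra \cite{Kra}; see also {\cite[Theorem 4.1]{McM}}]\label{thm:Kra}
If $\phi$ is Abelian, then $\tau^\phi$ is a holomorphic retract of $\Tei_{g,n}$.
\end{Theorem}

The first disks that are not retracts were found by Markovic \cite{Mar}; they come from $L$-shaped
pillowcases. Gekhtman and Markovic \cite{GM} conjectured the converse of Kra's theorem and proved it
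for $\Tei_{0,5}\cong\Tei_{1,2}$. Lin and Su \cite{LS} settled the next case, and the purpose of this
paper is to give a simpler proof of their result.

\begin{Theorem}[Lin--Su]\label{thm:six}
The metrics $d_\Tei$ and $d_{\mathcal C}$ agree on a Teichm\"uller disk $\tau^\phi$ in $\Tei_{0,6}$
if and only if $\phi$ is Abelian.
\end{Theorem}

In genus two the statement reads as follows.

\begin{Theorem}[Lin--Su]\label{thm:two}
The metrics $d_\Tei$ and $d_{\mathcal C}$ agree on a Teichm\"uller disk $\tau^\phi$ in $\Tei_{2,0}$
if and only if $\phi$ has no zero of odd order.
\end{Theorem}

Both follow from Kra's theorem and the next result, which also contains the theorem of \cite{LS} on
the principal stratum of $S_{0,n}$.

\begin{Theorem}\label{thm:simple}
Let $n\ge5$, and let $\phi$ be a nonzero quadratic differential on $S_{0,n}$ that has at least one
zero. If all zeros of $\phi$ are simple and unmarked, then $\tau^\phi$ is not a holomorphic retract
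of $\Tei_{0,n}$.
\end{Theorem}

The new ingredient concerns \emph{regular} marked points, those that are neither zeros nor poles.
For a marked point $p$, let $\pi_p\colon\Tei_{0,n}\to\Tei_{0,n-1}$ be the map that forgets $p$.

\begin{Theorem}\label{thm:fiber}
Let $\phi$ be a nonzero quadratic differential on $X\in\Tei_{0,n}$, $n\geq 5$, and let $p$ be a
regular marked point of $\phi$. Then every retraction of $\tau^\phi$ is constant on the fiber of
$\pi_p$ through $X$.
\end{Theorem}

Theorem \ref{thm:fiber} is proved in Section \ref{sec:fiber} from the Schwarz lemma, the mean value
property and Fatou's lemma. In Section \ref{sec:classify} we derive Theorem \ref{thm:simple} from it
in the following way. Starting from a retract, we find another one with a cylinder that surrounds
two poles $p,p'$ and has a simple zero on its far boundary. Collapsing the cylinder cancels this
zero against the pole $p$, which leaves a regular marked point. Markovic's criterion then provides a
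retraction to which the Dehn twist about the cylinder adds a nonzero constant. But this twist
merely moves $p$ around $p'$, so it cannot change the retraction.

\begin{Remark}
The proof in \cite{LS} combines the Apisa--Wright classification of free orbit closures \cite{AW},
an induction starting from the theorem of \cite{GM}, and a second order expansion of
Schwarz--Christoffel integrals. Apisa, Aygun, Novikov and Zimmer \cite{AANZ} have since proved the
converse of Kra's theorem in every $\Tei_{0,n}$, for zeros of all orders. We do not recover that
generality. Their proof uses \cite{EMM} and \cite{AW}, and replaces the Schwarz--Christoffel
integrals by logarithmic periods on the multi-scale compactification. None of these tools is needed
here. Apart from textbook material, the proof of Theorem \ref{thm:simple} quotes only the theorems
of Smillie--Weiss and Gardiner--Masur stated in Section \ref{sec:orbit}.
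\end{Remark}

\begin{Remark}
Several ideas are borrowed. The passage to Jenkins--Strebel differentials by the horocycle flow is
from \cite{GM}. The criterion of Section \ref{sec:criterion} is due to \cite{Mar,Gek,GM}, although
we give a shorter proof. Shearing cylinders until two poles line up is a device of \cite{GM,LS}.
The idea of looking for the obstruction where a zero meets a pole is Markovic's \cite{Mar}, and it
also drives \cite{LS,AANZ}. Those papers reach a contradiction through a failure of smoothness or
analyticity. We reach it through Theorem \ref{thm:fiber}, which we have not found in the literature.
\end{Remark}

\section{Teichm\"uller disks and orbit closures}

From now on $n\ge5$, $\Tei=\Tei_{0,n}$, and $\Mod$ is the mapping class group of $S_{0,n}$.

\subsection{Teichm\"uller disks and holomorphic retracts}

For $X\in\Tei$, let $Q(X)$ be the space of meromorphic quadratic differentials on $X$ whose poles
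are simple and marked, with the norm $\|q\|=\int_X|q|$. Let $X_\mu$ be the deformation of $X$ by a
Beltrami coefficient $\mu$. The derivative of a holomorphic function $G$ on $\Tei$ is the element
$dG_X\in Q(X)$ such that
\[
\frac{d}{dt}\Big|_{t=0}G(X_{t\mu})=\int_X\mu\,dG_X\qquad\text{for all bounded }\mu .
\]

Let $\phi\in Q(X)$ be nonzero and $\lambda\in\HP$. Composing the natural coordinates of $\phi$ with
$x+iy\mapsto x+\lambda y$ gives a differential $\lambda\cdot\phi$, whose underlying surface is
$\tau^\phi(\lambda)$. Thus
\[
\tau^\phi(\lambda)=X_{\kappa(\lambda)|\phi|/\phi},\qquad\text{where }
\kappa(\lambda)=\frac{i-\lambda}{i+\lambda}.
\]
If $F$ is a retraction of $\tau^\phi$, then $(F-\re\lambda)/\im\lambda$ is a retraction of
$\tau^{\lambda\cdot\phi}$.

\begin{Lemma}\label{lem:schwarz}
Let $F$ be a retraction of $\tau^\phi$, where $\phi\in Q(X)$ and $\|\phi\|=1$, and put
$G=\kappa\circ F$. Then $\|dG_Y\|\le1$ for all $Y\in\Tei$, and $dG_X=\phi$.
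\end{Lemma}

\begin{proof}
If $q=dG_Y\ne0$, then $t\mapsto G(Y_{t|q|/q})$ is a self-map of the unit disk with derivative
$\|q\|$ at $0$. Hence $\|q\|\le1$. For $q=dG_X$, differentiating $G(X_{t|\phi|/\phi})=t$ gives
$\int(q/\phi)|\phi|=1\ge\int|q/\phi||\phi|$. So the meromorphic function $q/\phi$ is nonnegative.
It is therefore constant, and the constant is $1$.
\end{proof}

\subsection{Orbit closures}\label{sec:orbit}

Let $Q\Tei$ be the bundle of nonzero quadratic differentials over $\Tei$, and let
$\Ret\subset Q\Tei$ consist of those that generate holomorphic retracts.

\begin{Lemma}[{\cite[\S2]{GM}}]\label{lem:closed}
The set $\Ret$ is closed, and invariant under $\Mod$ and $\mathrm{GL}_2^+(\R)$.
\end{Lemma}

\begin{proof}
Mapping classes are biholomorphisms of $\Tei$, and $\mathrm{GL}_2^+(\R)$ only reparametrizes each
disk. If $\phi_m\to\phi$ and $F_m$ is a retraction of $\tau^{\phi_m}$, then
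$F_m(\tau^{\phi_m}(i))=i$. By Montel's theorem a subsequence of $F_m$ converges to a map into $\HP$,
and this map is a retraction of $\tau^\phi$.
\end{proof}

The \emph{singularities} of $\phi$ are its zeros and all the marked points. Its \emph{stratum} is
specified by their orders and by which of them are marked; a regular marked point has order $0$.
Saddle connections and open cylinders contain no singularities in their interiors. We call $\phi$
\emph{Jenkins--Strebel} if the surface is a union of horizontal cylinders and horizontal saddle
connections. The horocycle flow is $h_t\phi=(t+i)\cdot\phi$.

\begin{Theorem}[Smillie--Weiss {\cite[Theorem 5]{SW}}; see also {\cite[\S2.4]{GM}}]\label{thm:SW}
For every $\phi\in Q\Tei$ there are $t_m\in\R$ and $g_m\in\Mod$ such that $g_mh_{t_m}\phi$ converges
to a Jenkins--Strebel differential in the stratum of $\phi$.
\end{Theorem}

Let $\iota$ denote the intersection number of measured foliations. A pair $(\alpha,\beta)$
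\emph{fills} if $\iota(\alpha,\eta)+\iota(\beta,\eta)>0$ for every nonzero measured foliation $\eta$.

\begin{Theorem}[Gardiner--Masur \cite{GaM}; see also {\cite[\S2]{LM}}]\label{thm:GaM}
The map that sends a differential to its horizontal and vertical measured foliations is a
$\Mod$-equivariant homeomorphism from $Q\Tei$ onto the space of filling pairs.
\end{Theorem}

We write $[\alpha,\beta]$ for the differential with horizontal foliation $\alpha$ and vertical
foliation $\beta$. It is Jenkins--Strebel exactly when $\alpha$ is a weighted multicurve
$\sum b_j\gamma_j$. In that case its cylinders have core curves $\gamma_j$, heights $b_j$ and
circumferences $\iota(\gamma_j,\beta)$. Stretching them vertically by factors $y_j>0$ produces
$[\sum y_jb_j\gamma_j,\beta]$.

\subsection{Markovic's criterion}\label{sec:criterion}

Let $\phi\in Q(X)$ be Jenkins--Strebel, with cylinders $\Pi_1,\dots,\Pi_k$. Let $\Pi_j$ have height
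$b_j$ and circumference $\ell_j$, and put $a_j=b_j\ell_j/\|\phi\|$. For $\lambda\in\HP^k$, apply
$x+iy\mapsto x+\lambda_jy$ to $\Pi_j$ for each $j$, and call the resulting surface $\Em(\lambda)$.
Its Beltrami coefficient on $\Pi_j$ is $\kappa(\lambda_j)|\phi|/\phi$, so $\Em\colon\HP^k\to\Tei$ is
holomorphic. With $\one=(1,\dots,1)$ we have $\Em(z\one)=\tau^\phi(z)$. If $T_j$ is the suitably
oriented Dehn twist about $\Pi_j$ and $e_j$ is the $j$-th basis vector, then
\begin{equation}\label{eq:twist}
T_j\,\Em(\lambda)=\Em\big(\lambda+(\ell_j/b_j)e_j\big).
\end{equation}

\begin{Theorem}[{\cite[Theorem 4.1]{GM}}]\label{thm:criterion}
If $\phi\in\Ret$ is Jenkins--Strebel, there is a holomorphic map $\Phi\colon\Tei\to\HP$ such that
$\Phi(\Em(\lambda))=a\cdot\lambda:=\sum_ja_j\lambda_j$ for all $\lambda\in\HP^k$.
\end{Theorem}

\begin{proof}
Let $F$ be a retraction of $\tau^\phi$ and put $f=F\circ\Em$, so that $f(z\one)=z$.
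Lemma \ref{lem:schwarz} gives $\partial_jf(i\one)=a_j$. The same holds for the maps
$\lambda\mapsto f(y\lambda)/y$, $y>0$, since they arise in the same way from the differentials
$(iy)\cdot\phi$. These maps send $i\one$ to $i$, so they are uniformly bounded near $i\one$.
For fixed $v\in\R^k$, Taylor's formula therefore gives
\[
f(iy\one+v)=iy+a\cdot v+O(1/y)\qquad(y\to\infty).
\]
Consider the Nevanlinna representation \cite[Chapter II]{Don} of the self-map $z\mapsto f(z\one+v)$
of $\HP$. By the last estimate its linear coefficient is $1$, and its measure $\nu$ is finite
because $\int y^2(s^2+y^2)^{-1}d\nu(s)=y(\im f(iy\one+v)-y)$ is bounded. The representation thus
takes the form
\[
f(z\one+v)=z+a\cdot v+\int_\R\frac{d\nu(s)}{s-z}.
\]
Put $z=i+t$ and let $t\to\infty$. The integral tends to $0$ by dominated convergence. Hence
\begin{equation}\label{eq:linear}
f(\lambda+t\one)-t\longrightarrow a\cdot\lambda\qquad(t\to\infty)
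\end{equation}
for $\lambda\in i\one+\R^k$. The left sides form a normal family, and a holomorphic function on
$\HP^k$ is determined by its values on $i\one+\R^k$. So \eqref{eq:linear} holds locally uniformly
on $\HP^k$.

By Dirichlet's approximation theorem there are $t_m\to\infty$ and integers $N_{mj}$ with
$N_{mj}\ell_j/b_j-t_m\to0$ for each $j$. Put $F_m=F\circ T_1^{N_{m1}}\cdots T_k^{N_{mk}}-t_m$.
By \eqref{eq:twist} and \eqref{eq:linear}, $F_m(\Em(\lambda))\to a\cdot\lambda$. Take for $\Phi$ a
subsequential limit of $F_m$.
\end{proof}

\begin{Remark}
Gekhtman \cite{Gek} proved \eqref{eq:linear} for $t$ in a set of density one, and left open whether
the full limit exists.
\end{Remark}

\begin{Corollary}[{\cite[Corollary 4.4]{GM}}]\label{cor:shear}
If $\phi\in\Ret$ is Jenkins--Strebel, then every differential obtained by shearing its cylinders
independently lies in $\Ret$.
\end{Corollary}

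\begin{proof}
The shear by $v\in\R^k$ generates the disk $z\mapsto\Em(z\one+v)$, which has the retraction
$\Phi-a\cdot v$.
\end{proof}

\section{Classifying quadratic differentials}\label{sec:classify}

In this section we take Theorem \ref{thm:fiber} for granted. Its proof, in Section \ref{sec:fiber},
depends only on Lemma \ref{lem:schwarz}.

\subsection{Differentials with simple zeros}

\begin{Lemma}\label{lem:move}
Let $\phi\in\Ret$, and let $\phi'$ be obtained from $\phi$ by moving a regular marked point $p$ to
any nonsingular point. Then $\phi'\in\Ret$.
\end{Lemma}

\begin{proof}
Let $F$ be a retraction of $\tau^\phi$. The points $\tau^\phi(\lambda)$ and $\tau^{\phi'}(\lambda)$
lie in the same fiber of $\pi_p$. Theorem \ref{thm:fiber}, applied to $\lambda\cdot\phi$, gives
$F(\tau^{\phi'}(\lambda))=\lambda$.
\end{proof}

\begin{Lemma}\label{lem:cylinder}
Suppose that $\Ret$ contains a differential as in Theorem \ref{thm:simple}. Then it contains one,
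in the same stratum, that has a horizontal cylinder $V$ with the following properties.
\begin{enumerate}
\item One boundary of $V$ is a saddle connection $\sigma$ between two poles $p$ and $p'$.
\item The other boundary is a simple closed curve $c$ through a zero $z_0$. It contains no further
singularity, except possibly a zero halfway around $c$ from $z_0$.
\item A vertical segment across $V$ joins $z_0$ to $p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:closed} and Theorem \ref{thm:SW} we may start from a Jenkins--Strebel differential
in $\Ret$. Let $\Gamma$ be the graph formed by the horizontal leaves that issue from its zeros and
poles. The vertices of $\Gamma$ are the zeros, of valence three, and the poles, of valence one.
Use Lemma \ref{lem:move} to place any regular marked points on $\Gamma$, and then disregard them
until the last paragraph of the proof. The cylinders are now the components of the complement of
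$\Gamma$, and Corollary \ref{cor:shear} lets us shear them at will.

Every closed leaf cuts the sphere into two disks. So for each boundary circle of a cylinder there
are two possibilities. Either some edge on it has a different cylinder on its other side, or the
circle is glued only to itself. In the second case it becomes a tree in $\Gamma$, and this tree
contains a pole. We shall construct a vertical segment $\sigma$ between two poles and a number $d>0$.

\smallskip
\emph{Case 1: there is one cylinder}, of circumference $L$. Then $\Gamma$ consists of two trees of
total length $L/2$ each. Choose a pole in each tree, and let $d$ be the length of the shorter of
the two edges that end at these poles. One of the trees contains a zero, so $d<L/2$. An edge of
length $d$ is thus not a whole tree, and its other endpoint is a zero. Shear the cylinder so that a
vertical segment $\sigma$ across it joins the two poles.

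\smallskip
\emph{Case 2: there are several cylinders.} Some edge $e$ has different cylinders on its two sides,
so its endpoints are zeros. Let $d$ be less than half the length of every edge of $\Gamma$, and
take the point of $e$ at distance $d$ from an endpoint. From there, cross the cylinder on one side
of $e$. If its far boundary is a tree, stop at a pole. Otherwise pass into a different cylinder
through the midpoint of an edge, and repeat. Do the same on the other side of $e$. Since core curves
separate, no cylinder is crossed twice. So we obtain a path between two poles, and we can shear the
cylinders it crosses to make it a vertical segment $\sigma$.

\smallskip
In both cases the vertical leaves at horizontal distance less than $d$ from $\sigma$ close up
around $\sigma$ and fill a cylinder $V$. Its other boundary $c$ is simple, because $2d$ is less than
the circumference of each cylinder crossed by $\sigma$. In Case 1 the curve $c$ meets $\Gamma$ in two
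points that divide it in half. One is a zero, and the other is a zero or not a vertex. In Case 2 it
passes through exactly one vertex, the chosen endpoint of $e$.

Finally, move the regular marked points out of $\overline V$ by Lemma \ref{lem:move}, rotate the
surface to make $V$ horizontal, and apply $h_t$ to achieve (3). All of this keeps us in $\Ret$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
If the theorem fails, there is $\phi\in\Ret$ with a cylinder $V$ as in Lemma \ref{lem:cylinder}.
Let $V$ have core curve $\gamma$, height $b$ and circumference $\ell$, and let $T$ be the Dehn twist
about $\gamma$. The curve $\gamma$ bounds a disk whose only marked points are $p$ and $p'$. It
becomes peripheral when $p$ is forgotten, so
\begin{equation}\label{eq:push}
\pi_p\circ T=\pi_p .
\end{equation}
For a differential $q=[\alpha,\beta]$ with $\iota(\alpha,\gamma)=0$, define
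\[
q^+=[\alpha+b\gamma,\beta].
\]
By Theorem \ref{thm:GaM}, the map $q\mapsto q^+$ is continuous and commutes with the mapping classes
that fix $\gamma$.

\smallskip
\emph{Step 1: collapsing $V$.} Contract each vertical segment across $V$ to a point. By (3), this
amounts to removing $V\cup\sigma$ and gluing $c$ to itself by the reflection that fixes $z_0$.
By (2) the result is a differential $\phi_0\in Q\Tei$, on which $c$ has become a horizontal saddle
connection of length $\ell/2$ from $p$ to $p'$. The cone angle at $z_0$ was $3\pi$, of which $\pi$
lay in $V$. So the angle of $\phi_0$ at $p$ is $2\pi$, and \emph{$p$ is a regular marked point of
$\phi_0$}.

The contraction preserves the vertical measured foliation, and it removes the band $V$ from the
horizontal one. Hence $\phi=\phi_0^+$. If $t$ is a multiple of $\ell/b$, then $h_t$ shears $V$ by a
whole number of turns, so $h_t\phi$ and $(h_t\phi_0)^+$ differ by a power of $T$. Therefore
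\begin{equation}\label{eq:inR}
(h_t\phi_0)^+\in\Ret\qquad\text{for all }t\in(\ell/b)\Z .
\end{equation}

\smallskip
\emph{Step 2: passing to a Jenkins--Strebel limit.} By Theorem \ref{thm:SW}, some sequence
$\psi_m=g_mh_{t_m}\phi_0$ converges to a Jenkins--Strebel differential $\psi=[\alpha,\beta]$ in the
stratum of $\phi_0$. We make two normalizations.

First, pass to a subsequence on which $t_m$ converges modulo $\ell/b$. After moving $\psi$ along its
horocycle, we may assume that $t_m\in(\ell/b)\Z$. Second, the curve $g_m\gamma$ has flat length
$\ell$ on $\psi_m$. As $\psi_m$ converges, only finitely many curves $g_m\gamma$ occur. Pass to a
subsequence on which this curve and the action of $g_m$ on the marked points are constant, and
replace $g_m$ by $g_1^{-1}g_m$. Then every $g_m$ fixes $\gamma$ and each marked point.

It follows that $p$ is a regular marked point of $\psi$, that $\iota(\alpha,\gamma)=0$ and
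$\iota(\beta,\gamma)=\ell$, and that
\[
\psi^+=\lim_{m\to\infty}g_m\,(h_{t_m}\phi_0)^+\in\Ret
\]
by \eqref{eq:inR} and Lemma \ref{lem:closed}.

\smallskip
\emph{Step 3: the contradiction.} A disk bounded by a closed leaf contains at least two poles, and
$p$ is not a pole of $\psi$. So $\gamma$ is not a component of the multicurve $\alpha$. The
differential $\psi^+=[\alpha+b\gamma,\beta]$ is thus Jenkins--Strebel, with one cylinder for $\gamma$
and one for each component of $\alpha$. Let $a\in(0,1)$ be the fraction of the area taken by the
first cylinder, and let $\Phi$ be given by Theorem \ref{thm:criterion} for $\psi^+$.

For $s,y>0$, the surface underlying $[y\alpha+sb\gamma,\beta]$ is
$X(s,y)=\Em(is,iy,\dots,iy)$. Using \eqref{eq:twist} we get
\[
\Phi(X(s,y))=i\big(as+(1-a)y\big),\qquad \Phi(TX(s,y))=\Phi(X(s,y))+a\ell/b .
\]
As $s\to0$, Theorem \ref{thm:GaM} shows that $X(s,y)$ converges to the surface underlying
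$[y\alpha,\beta]$, which is $\tau^\psi(iy)$. The first identity gives
$\Phi(\tau^\psi(iy))=(1-a)iy$ for all $y>0$, so $\Phi/(1-a)$ is a retraction of $\tau^\psi$. The
second gives $\Phi(TY)\ne\Phi(Y)$ for $Y=\tau^\psi(i)$. But by \eqref{eq:push}, $Y$ and $TY$ lie in
the same fiber of $\pi_p$. This contradicts Theorem \ref{thm:fiber}.
\end{proof}

\subsection{Six punctured sphere}

\begin{proof}[Proof of Theorem \ref{thm:six}]
If $\phi$ is Abelian, apply Theorem \ref{thm:Kra}. Suppose it is not. On the sphere the poles of
$\phi$ outnumber its zeros by four, so $\phi$ has at most two zeros, counted with multiplicity.
Its unmarked zero of odd order is therefore simple. If there is a second zero, it is simple too, and
it is unmarked because all six marked points are then poles. So Theorem \ref{thm:simple} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The double cover branched over the six marked points induces a biholomorphism
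$\Tei_{0,6}\to\Tei_{2,0}$. Every holomorphic quadratic differential in genus two is the pullback of
some $\phi$, and their Teichm\"uller disks correspond. A marked point of order $k$ lifts to a point
of even order $2k+2$, while an unmarked zero lifts to two zeros of the same order. So the pullback
has no zero of odd order exactly when $\phi$ is Abelian, and Theorem \ref{thm:six} finishes the proof.
\end{proof}

\section{Moving a regular marked point}\label{sec:fiber}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
Normalize $\|\phi\|=1$, let $F$ be a retraction of $\tau^\phi$, and put $G=\kappa\circ F$. Since $p$
is regular, there is a coordinate $z$ centered at $p$ in which $\phi=dz^2$. For small $w$, let
$X_w\in\Tei$ be obtained from $X$ by moving $p$ to $z=w$. The fiber of $\pi_p$ through $X$ is a
connected complex curve \cite{Bers}, on which $w$ is a local coordinate. So it suffices to show that
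$G(X_w)$ is constant for small $w$.

All the $X_w$ have the same underlying sphere, on which we define the meromorphic functions
\[
f_w=dG_{X_w}/\phi .
\]
Lemma \ref{lem:schwarz} says that
\begin{equation}\label{eq:norm}
f_0\equiv1,\qquad \int|f_w|\,|\phi|\le1 .
\end{equation}

To see how $f_w$ depends on $w$, choose a coordinate $\zeta$ on the sphere that puts three marked
points other than $p$ at $0,1,\infty$. The positions $p_j$ of the remaining ones are local
coordinates on $\Tei$, and the covector $dp_j$ is the quadratic differential
\[
-\frac1\pi\,\frac{p_j(p_j-1)}{\zeta(\zeta-1)(\zeta-p_j)}\,d\zeta^2 .
\]
Now $dG=\sum_j(\partial G/\partial p_j)\,dp_j$. Hence $f_w(x)$ is holomorphic in $w$ as long as $x$
is neither the moving point nor a fixed singularity. Near $p$ we have
\[
f_w(z)=g(z,w)+\frac{r(w)}{z-w},
\]
where $g$ and $r$ are holomorphic, $g(z,0)=1$ and $r(0)=0$. Moreover $r(w)$ is a nonzero multiple of
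$\frac{d}{dw}G(X_w)$. We must prove that $r\equiv0$.

For small $\varepsilon>0$, let $M_\varepsilon$ denote the mean over the circle $|w|=\varepsilon$.
At a nonsingular point outside the disk $|z|\le\varepsilon$, the mean value property gives
$M_\varepsilon[f_w]=f_0=1$. For $0<|z|<\varepsilon$, the residue theorem gives
\[
M_\varepsilon[f_w(z)]=1+\frac1{2\pi i}\oint_{|w|=\varepsilon}\frac{r(w)}{z-w}\,\frac{dw}{w}
=1-\frac{r(z)}{z}.
\]
Integrate against $|\phi|$, which is the Euclidean area element in the coordinate $z$. By Fubini's
theorem and the mean value property of $r(z)/z$,
\[
M_\varepsilon\Big[\int f_w\,|\phi|\Big]=1-\pi\varepsilon^2r'(0).
\]
Subtracting the real part of this from the inequality in \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:key}
M_\varepsilon\Big[\int\big(|f_w|-\re f_w\big)\,|\phi|\Big]\le\pi\varepsilon^2\re r'(0).
\end{equation}
The integrand on the left is nonnegative. We use \eqref{eq:key} twice.

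First, let $u=\partial_wf_w|_{w=0}$. At each nonsingular point $f_w=1+wu+O(|w|^2)$, so that
\[
|f_w|-\re f_w=\tfrac12\big(\im(wu)\big)^2+O(|w|^3),\qquad
\varepsilon^{-2}M_\varepsilon\big[|f_w|-\re f_w\big]\longrightarrow\tfrac14|u|^2 .
\]
Divide \eqref{eq:key} by $\varepsilon^2$ and let $\varepsilon\to0$. Fatou's lemma shows that
$\int|u|^2|\phi|<\infty$. Near $p$, however, $u$ is the sum of $r'(0)/z$ and a holomorphic function,
and $1/z$ is not square integrable. Hence $r'(0)=0$.

The right side of \eqref{eq:key} now vanishes for every small $\varepsilon$. So for almost every
small $w$ the meromorphic function $f_w$ is real, and therefore constant. In particular it has no
pole at $z=w$, that is, $r(w)=0$. Thus $r\equiv0$.
\end{proof}

\begin{Remark}
The argument has two classical antecedents. The second use of \eqref{eq:key} follows the proof of the
strong maximum principle for holomorphic maps into $L^1$ \cite{TW}. The divergent integral in the
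first use is the source of the term $t^2\log(1/t)$ in Royden's expansion of the $L^1$-norm
\cite{Royden}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AANZ} P. Apisa, J. Aygun, D. Novikov and A. Zimmer, \emph{The converse of Kra's theorem},
arXiv:2611.35276 (2026).

\bibitem{AW} P. Apisa and A. Wright, \emph{Generalizations of the Eierlegende-Wollmilchsau},
Camb. J. Math. \textbf{10} (2022), 859--933.

\bibitem{Bers} L. Bers, \emph{Fiber spaces over Teichm\"uller spaces},
Acta Math. \textbf{130} (1973), 89--126.

\bibitem{Don} W. F. Donoghue, \emph{Monotone matrix functions and analytic continuation},
Springer, 1974.

\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Isolation, equidistribution, and orbit
closures for the $\mathrm{SL}(2,\R)$ action on moduli space},
Ann. of Math. \textbf{182} (2015), 673--721.

\bibitem{GaM} F. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space},
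Complex Variables Theory Appl. \textbf{16} (1991), 209--237.

\bibitem{Gek} D. Gekhtman, \emph{Asymptotics of the translation flow on holomorphic maps out of the
poly-plane}, arXiv:1702.02177 (2017).

\bibitem{GM} D. Gekhtman and V. Markovic, \emph{Classifying complex geodesics for the
Carath\'eodory metric on low-dimensional Teichm\"uller spaces},
J. Anal. Math. \textbf{140} (2020), 669--694.

\bibitem{Kra} I. Kra, \emph{The Carath\'eodory metric on abelian Teichm\"uller disks},
J. Analyse Math. \textbf{40} (1981), 129--143.

\bibitem{LS} K. Lin and W. Su, \emph{The Carath\'eodory metric on Teichm\"uller space of genus two
surface}, arXiv:2602.09751 (2026).

\bibitem{LM} E. Lindenstrauss and M. Mirzakhani, \emph{Ergodic theory of the space of measured
laminations}, Int. Math. Res. Not. (2008), rnm126.

\bibitem{Mar} V. Markovic, \emph{Carath\'eodory's metrics on Teichm\"uller spaces and $L$-shaped
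pillowcases}, Duke Math. J. \textbf{167} (2018), 497--535.

\bibitem{McM} C. McMullen, \emph{Billiards and Teichm\"uller curves on Hilbert modular surfaces},
J. Amer. Math. Soc. \textbf{16} (2003), 857--885.

\bibitem{Royden} H. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, in Advances
in the theory of Riemann surfaces, Ann. of Math. Studies \textbf{66} (1971), 369--383.

\bibitem{SW} J. Smillie and B. Weiss, \emph{Minimal sets for flows on moduli space},
Israel J. Math. \textbf{142} (2004), 249--260.

\bibitem{TW} E. Thorp and R. Whitley, \emph{The strong maximum modulus theorem for analytic
functions into a Banach space}, Proc. Amer. Math. Soc. \textbf{18} (1967), 640--646.

\end{thebibliography}

\end{document}
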